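# A short proof of the spreading theorem for chemotaxis in a time-periodic shifting environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue and Zhao recently determined when a chemotactic population in a periodically shifting habitat dies out, and how it spreads otherwise. We give a short proof of their theorem from the maximum principle and interior parabolic estimates. The upper bound comes from one weighted integral, in which the chemotactic term has a sign. The lower bound comes from one explicit subsolution. The proof removes one of their two damping conditions and covers the critical shifting speed. The same lemmas give their other three theorems, including a sharp speed threshold for forced waves.

## 1. Introduction

### 1.1 Setting and results

Let $b,\lambda,\mu,\chi>0$ and consider, for $x\in\mathbb R$,
$$
u_t=u_{xx}-\chi(uv_x)_x+u\big(r(t,x-s(t))-bu\big),\qquad 0=v_{xx}-\lambda v+\mu u. \tag{1}
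$$
As in [XZ], we assume the following throughout.

- The function $s$ is $C^1$, and $s'$ is $\omega$-periodic with mean $c$.
- The function $r(t,x)$ is globally Hölder continuous, $\omega$-periodic in $t$ and nondecreasing in $x$.
- As $x\to\pm\infty$, $r(t,x)$ converges uniformly in $t$ to finite limits $r_\pm(t)$, and $r_-(t)<0<r_+(t)$.

Initial data $u_0$ are nonnegative and belong to the space $X$ of bounded uniformly continuous functions. Let $r^*$ be the mean of $r_+$, and put
$$
c^*=2\sqrt{r^*},\qquad c_0=\max\{c,-c^*\}.
$$
Let $p$ be the positive $\omega$-periodic solution of $p'=p(r_+-bp)$.

The following theorem contains the main theorem of [XZ], their Theorem 1.1. Part (ii) combines their cases (2) and (3).

**Theorem 1.** *Let $b>\chi\mu$, and let $u_0\not\equiv0$ have compact support.*

*(i) If $c\ge c^*$, then $\|u(t,\cdot)\|_\infty\to0$ as $t\to\infty$.*

*(ii) If $c<c^*$ and $0<\varepsilon<(c^*-c_0)/2$, then*
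$$
\lim_{t\to\infty}\sup_{x\le(c_0-\varepsilon)t}u=\lim_{t\to\infty}\sup_{x\ge(c^*+\varepsilon)t}u=0,
\qquad
\liminf_{t\to\infty}\inf_{(c_0+\varepsilon)t\le x\le(c^*-\varepsilon)t}u>0 .
$$
*If moreover $b>2\chi\mu$, then*
$$
\lim_{t\to\infty}\sup_{(c_0+\varepsilon)t\le x\le(c^*-\varepsilon)t}|u(t,x)-p(t)|=0 .
$$

The next two theorems contain Theorems 1.2–1.4 of [XZ].

**Theorem 2.** *Let $b>\chi\mu$. Suppose that $u_0(x)=0$ for $x\ll-1$ and $\liminf_{x\to\infty}u_0(x)>0$. Then for every $\varepsilon>0$,*
$$
\lim_{t\to\infty}\sup_{x\le(c_0-\varepsilon)t}u=0,\qquad \liminf_{t\to\infty}\inf_{x\ge(c_0+\varepsilon)t}u>0 .
$$
*If moreover $b>2\chi\mu$, then $\sup_{x\ge(c_0+\varepsilon)t}|u(t,x)-p(t)|\to0$.*

A *forced wave* is a positive solution $(u,v)=(U,V)(t,x-ct)$, defined for all $t\in\mathbb R$, with two properties. The profile $(U,V)(t,z)$ is $\omega$-periodic in $t$. Uniformly in $t$, it tends to $(0,0)$ as $z\to-\infty$ and to $(p(t),\mu p(t)/\lambda)$ as $z\to+\infty$.

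**Theorem 3.** *(i) If $b>\chi\mu$ and $c\le-c^*$, there is no forced wave.*

*(ii) If $b>2\chi\mu$ and $c>-c^*$, there is a forced wave.*

### 1.2 Previous results

Xue and Zhao [XZ] proved Theorem 1 for $c\ne c^*$, Theorem 2, and Theorem 3(i) for $c<-c^*$, all under the additional condition
$$
b\ge\Big(1+\frac12\,\frac{(\sqrt{r^*}-\sqrt\lambda)_+}{\sqrt{r^*}+\sqrt\lambda}\Big)\chi\mu . \tag{D}
$$
They obtained forced waves when $b>(1+\max r_+/\min r_+)\chi\mu$ and $c$ exceeds an explicit number that is strictly larger than $-c^*$.

Their proofs extend those of Shen and Xue [SX1, SX2] for growth rates $r(x-ct)$. Those build on two papers about constant $r$. Hamel and Henderson [HH] proved the sharp lower bound on the speed, and Salako, Shen and Xue [SSX] proved the sharp upper bound under (D).

Vo [V] recently treated a more general time-periodic model in $\mathbb R^N$. For (1), the damping condition in [V] reduces to (D), and the critical shifting speed is left open.

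### 1.3 What is new

The contribution is the proof. Sections 2–4 prove Theorem 1 without using any lemma from the papers above.

| Step | Earlier proofs [SX1, XZ, V] | This paper |
|---|---|---|
| Upper bound | A pointwise barrier and a kernel estimate needing (D); in [XZ], also a fixed point argument | One weighted integral |
| Small density gives small drift | A power-type Harnack inequality and a localized kernel estimate | The strong maximum principle |
| Persistence | Truncation of the drift, and construction of positive entire solutions of an auxiliary Dirichlet problem | One explicit function |
| Convergence to $p$ | A uniqueness theorem for entire solutions | Evaluation of an equation at one point |

To my knowledge, the removal of (D), the critical cases in Theorems 1(i) and 3(i), and the range in Theorem 3(ii) are also new.

Several ingredients have precedents.

- The observation that comparison is needed only where $u$, and hence the nonlocal term, is small comes from [HH]. See also [HR].
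- Symmetrizing the interaction term is the classical device behind the Keller–Segel virial identity. See, for example, [BDP].
- Compactly supported subsolutions that tolerate a variable drift appear in [BHN].
- Limits of translates are used in [SX1, XZ]. Lemma 1(c) below condenses the usual comparison of supremum and infimum, as in [SS] and [SX2, Lemma 2.1].

## 2. Standard facts

Write $a(t,x)=r(t,x-s(t))$ and $\beta=b-\chi\mu>0$. The function $a$ is bounded and uniformly Hölder continuous, and $a\le r_+$. Since $s(t)-ct$ is $\omega$-periodic,
$$
a(t+\omega,x+c\omega)=a(t,x),\qquad a(t,x)-r_\pm(t)\to0\ \text{ uniformly as }x-ct\to\pm\infty .
$$
We will use the positive $\omega$-periodic function
$$
\psi(t)=\exp\int_0^t\big(r_+(t')-r^*\big)\,dt' .
$$

The bounded solution of the second equation in (1) is
$$
v=K*u,\qquad K(x)=\frac{\mu}{2\sqrt\lambda}\,e^{-\sqrt\lambda|x|}.
$$
We have $\int K=\mu/\lambda$ and $|K'|=\sqrt\lambda\,K$. Therefore $0\le u\le M$ implies
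$$
0\le v\le\mu M/\lambda,\qquad |v_x|\le\sqrt\lambda\,v. \tag{2}
$$
The first equation in (1) can be written as
$$
\mathcal Lu=qu,\qquad\text{where}\quad \mathcal L=\partial_t-\partial_x^2+\chi v_x\partial_x,\quad q=a-\chi\lambda v-\beta u. \tag{3}
$$
Fix $M\ge\max r_+/\beta$, and consider data with $0\le u_0\le M$.

**Well-posedness.** Since $\|\partial_xe^{t\partial_x^2}\|_{X\to X}\le t^{-1/2}$, the contraction principle applied to
$$
u(t)=e^{t\partial_x^2}u_0+\int_0^t\Big[-\chi\,\partial_xe^{(t-t')\partial_x^2}(uv_x)+e^{(t-t')\partial_x^2}\big(u(a-bu)\big)\Big]dt' \tag{4}
$$
gives a unique local solution, continuous in $t$ with values in $X$ and classical for $t>0$ (compare [SS]). Comparison with the constants $0$ and $M$ in (3) gives $0\le u\le M$, so the solution is global. If $u_0\not\equiv0$, the strong maximum principle gives $u>0$ for $t>0$.

**Compactness.** Fix $\tau>0$. The coefficients of (3) are bounded, so interior estimates [L] bound a Hölder norm of $u$ on $\{t\ge\tau/2\}$. The functions $v=K*u$ and $v_x=K'*u$ inherit such a bound. Schauder estimates then bound Hölder norms of $u,u_t,u_x,u_{xx}$ on $\{t\ge\tau\}$, uniformly over all solutions with $0\le u\le M$.

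Now take such solutions $u_n$ and points $(t_n,x_n)$ with $t_n\ge\tau$. Along a subsequence, $t_n$ converges modulo $\omega$ to some $\theta$, and
$$
(u_n,v_n,a)(t_n+t,x_n+x)\to(\hat u,\hat v,\hat a)(t,x)
$$
locally uniformly on $\{t>-\tau\}$. Dominated convergence gives $\hat v=K*\hat u$, and the limit satisfies (3) with $\hat a$ in place of $a$. We call it a *limit along $(t_n,x_n)$*, and write $\hat{\mathcal L}$ for its operator.

## 3. Three lemmas

### 3.1 Consequences of compactness

**Lemma 1.** *(a) For all $\tau,\eta>0$ there is $\delta>0$ such that every solution with $0\le u\le M$ satisfies $u+v\le\eta$ at all points where $t\ge\tau$ and $u\le\delta$.*

*(b) For every solution, $u(t,x)\to0$ as $\min\{t,\,ct-x\}\to\infty$.*

*(c) Let $b>2\chi\mu$, and let $\Omega\subset\{t>0,\ x\ge ct\}$ satisfy $\inf_\Omega u>0$. Then $u(t,x)-p(t)\to0$ as the distance from $(t,x)$ to $\mathbb R^2\setminus\Omega$ tends to infinity.*

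*Proof.* (a) Otherwise there is a limit with $\hat u(0,0)=0$ and $\hat v(0,0)\ge\eta$. The strong maximum principle gives $\hat u(0,\cdot)\equiv0$. Hence $\hat v(0,0)=0$, a contradiction.

(b) Let $D$ be the upper limit of $u$ in the stated regime, and take a limit along a sequence that realizes it. Every fixed translate of this sequence lies in the same regime, so $\hat u\le D=\hat u(0,0)$. Also $\hat a=r_-(\theta+t)$. At the origin, therefore,
$$
0\le\hat{\mathcal L}\hat u\le r_-(\theta)D .
$$
Since $r_-(\theta)<0$, we get $D=0$.

(c) Let $D$ be the upper limit of $|u/p-1|$ in the stated regime, and take a limit along a sequence that realizes it. Along this sequence $t_n\to\infty$ and $x_n-ct_n\to\infty$, so $\hat a=r_+(\theta+t)$. Put $w=\hat u/p(\theta+t)$. As in (b), $|w-1|\le D$ everywhere, with equality at the origin. By (3) and the equation for $p$,
$$
\hat{\mathcal L}w=-\hat u\,\big[\beta(w-1)+\chi\lambda K*(w-1)\big].
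$$
At the origin, $w-1$ has a nonnegative maximum or a nonpositive minimum, so $(w-1)\hat{\mathcal L}w\ge0$ there. Since $\hat u(0,0)\ge\inf_\Omega u>0$ and $|\lambda K*(w-1)|\le\mu D$, this gives $\beta D^2\le\chi\mu D^2$. As $\beta>\chi\mu$, we get $D=0$. ∎

### 3.2 The upper bound

**Lemma 2.** *Fix a sign, and suppose that $u_0(x)\le Ce^{\mp c^*x}$ for some $C$. Then for every $A\in\mathbb R$,*
$$
\lim_{t\to\infty}\ \sup_{\pm x\ge c^*t-A}u(t,x)=0 .
$$

*Proof.* Let $\kappa=\pm\sqrt{r^*}$, so that $u_0\le Ce^{-2\kappa x}$. The coefficients of (3) are bounded, so comparison gives $u\le Ce^{Nt-2\kappa x}$ for some $N$. Together with $u\le M$, this shows that $ue^{\kappa x}=O(e^{-|\kappa x|})$ on bounded time intervals. Hence the spatial integrals below converge absolutely. The integrations by parts are justified by inserting a cutoff $\zeta(x/n)$, moving all $x$-derivatives onto the test function, and letting $n\to\infty$.

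The kernel $K'$ is odd and is negative on $(0,\infty)$, while $x\mapsto\kappa e^{\kappa x}$ is increasing. Exchanging $x$ and $y$ therefore gives
$$
\int uv_x\,\kappa e^{\kappa x}\,dx=\frac12\iint K'(x-y)\big(\kappa e^{\kappa x}-\kappa e^{\kappa y}\big)\,u(t,x)\,u(t,y)\,dx\,dy\le0. \tag{5}
$$
The weight $E=e^{\kappa x-2r^*t}/\psi(t)$ solves $E_t+E_{xx}+r_+E=0$. By (1), (5) and $a\le r_+$,
$$
\frac{d}{dt}\int uE=\int(a-r_+)uE+\chi\int uv_xE_x-b\int u^2E\le-b\int u^2E .
$$
Thus $\int_0^\infty\!\int u^2E\,dx\,dt<\infty$.

Since $E=e^{\sqrt{r^*}(\pm x-c^*t)}/\psi(t)$, it has a positive lower bound on $\{t\ge0,\ \pm x\ge c^*t-A-1\}$. So $u^2$ is integrable on this set. As $u$ is uniformly continuous on $\{t\ge1\}$, the claim follows. ∎

### 3.3 The subsolution

Given $\sigma_0\in[0,c^*)$, define $k,\ell>0$ by
$$
4k^2=r^*-\sigma_0^2/4,\qquad \ell=\pi/(2k).
$$
Choose $R>0$ such that $a\ge r_+-k^2$ whenever $x-ct\ge R-\ell$. For $|\sigma|\le\sigma_0$ and $y\in\mathbb R$, define a bump centred at $y+\sigma t$ by
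$$
\phi_{\sigma,y}(t,x)=\psi(t)\,e^{-\sigma z/2}\cos^2(kz)\,\mathbf 1_{\{|z|\le\ell\}},\qquad z=x-y-\sigma t .
$$
These functions are bounded uniformly in $\sigma$ and $y$. The cosine is squared so that diffusion absorbs the unknown drift near the ends of the support.

**Lemma 3.** *There is $C_0>0$, depending only on $M$ and the coefficients of (1), with the following property. Let $\varphi=\delta e^{\gamma t}\phi_{\sigma,y}$ with $\delta>0$ and $\gamma\in\mathbb R$. Let $0\le t_0<t_1$, and suppose that $y+\sigma t\ge ct+R$ on $[t_0,t_1]$. If $u\ge\varphi$ at time $t_0$, and*
$$
C_0(u+v)\le k^2-\gamma\quad\text{at all points of }(t_0,t_1]\times\mathbb R\text{ where }u<\varphi, \tag{6}
$$
*then $u\ge\varphi$ on $[t_0,t_1]\times\mathbb R$.*

*Proof.* Where $\varphi>0$, put $B=\chi v_x$ and $\xi=k\tan(kz)$. Then $\varphi_x/\varphi=-\sigma/2-2\xi$ and $\xi_x=k^2+\xi^2$, so
$$
\frac{\mathcal L\varphi}{\varphi}=\gamma+r_+-r^*+\frac{\sigma^2}4+2k^2-2\xi^2-2B\xi-\frac{\sigma B}2 .
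$$
We have $-2\xi^2-2B\xi\le B^2/2$ and $\sigma^2/4-r^*\le-4k^2$. For $t\in[t_0,t_1]$ we also have $r_+\le a+k^2$ on the support of $\varphi$. Hence
$$
\frac{\mathcal L\varphi}{\varphi}-q\le\gamma-k^2+\Big[\frac{B^2}2+\frac{c^*|B|}2+\chi\lambda v+\beta u\Big].
$$
By (2), the bracket is at most $C_0(u+v)$ for a suitable $C_0$. So (6) gives $\mathcal L\varphi\le q\varphi$ wherever $u<\varphi$.

Suppose that $u<\varphi$ somewhere, and fix $N>\sup q$. Since $\varphi$ has compact support in $[t_0,t_1]\times\mathbb R$, the function $e^{-Nt}(\varphi-u)$ attains a positive maximum on this strip. At the maximum point, $t>t_0$ and $\varphi>u\ge0$. Therefore
$$
N(\varphi-u)\le\mathcal L(\varphi-u)\le q(\varphi-u)
$$
at that point, a contradiction. ∎

## 4. Proof of Theorem 1

Since $u_0$ has compact support, Lemma 2 applies with both signs.

**(i)** Let $t_n\to\infty$ and $x_n\in\mathbb R$. Along a subsequence, either $x_n-ct_n\to-\infty$, or $x_n\ge ct_n-A\ge c^*t_n-A$ for some $A$. Then $u(t_n,x_n)\to0$ along that subsequence, by Lemma 1(b) in the first case and by Lemma 2 in the second. This proves (i).

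**(ii)** *Vanishing.* By Lemma 2, $u\to0$ uniformly on $|x|\ge c^*t$. By Lemma 1(b), $u\to0$ uniformly on $x\le(c-\varepsilon)t$. These regions cover the two regions in the statement.

*Persistence.* Take $\sigma_0=c^*-\varepsilon$ in Section 3.3, and put
$$
J=[c_0+\varepsilon,\,c^*-\varepsilon]\subset[-\sigma_0,\sigma_0],\qquad T=R/\varepsilon .
$$
Then $\sigma t\ge ct+R$ for all $\sigma\in J$ and $t\ge T$.

The functions $\phi_{\sigma,0}(T,\cdot)$, $\sigma\in J$, are uniformly bounded and are supported in one compact interval. On that interval $u(T,\cdot)$ has a positive minimum. So for small $\delta>0$ we have $u(T,\cdot)\ge\delta\phi_{\sigma,0}(T,\cdot)$ for every $\sigma\in J$.

By Lemma 1(a), we may decrease $\delta$, independently of $\sigma$, so that $C_0(u+v)\le k^2$ wherever $t\ge T$ and $u<\delta\phi_{\sigma,0}$. Lemma 3 with $\gamma=0$ now gives
$$
u(t,\sigma t)\ge\delta\phi_{\sigma,0}(t,\sigma t)\ge\delta\min\psi>0\qquad(t\ge T,\ \sigma\in J).
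$$

*Convergence.* Apply the persistence bound with $\varepsilon/2$ in place of $\varepsilon$. For some $T'>0$, it gives $\inf_\Omega u>0$ on
$$
\Omega=\{t\ge T',\ (c_0+\varepsilon/2)t\le x\le(c^*-\varepsilon/2)t\}.
$$
As $t\to\infty$, the distance from $(t,\sigma t)$ to $\mathbb R^2\setminus\Omega$ tends to infinity uniformly in $\sigma\in J$. If $b>2\chi\mu$, Lemma 1(c) completes the proof. ∎

**Remark.** The proof of Lemma 2 needs only that $u$ and $a$ are bounded and that $a\le r_+$. So for a constant growth rate $r^*$ and any $b>0$, a bounded solution with compactly supported data spreads no faster than $2\sqrt{r^*}$. This is the upper bound conjectured in [SSX, §1.2] and expected in [HH].

## 5. Front-like data and forced waves

Put $\Gamma=C_0(1+\mu/\lambda)M$. By (2), condition (6) always holds when $\gamma=-\Gamma$.

### Proof of Theorem 2

Since $u_0\le Ce^{c^*x}$, the vanishing statement follows from Lemma 2 (lower sign) and Lemma 1(b).

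For persistence, take $\sigma=\min\{c_0+\varepsilon,0\}$, $\sigma_0=|\sigma|<c^*$ and $T=R/\varepsilon$. There is $\delta_1>0$ such that $u_0\ge\delta_1\phi_{0,y}(0,\cdot)$ for all large $y$. Lemma 3 with $\gamma=-\Gamma$ gives $u(T,y)\ge\delta_1e^{-\Gamma T}\psi(T)$ for all large $y$. Since $u(T,\cdot)$ is positive and continuous, it has a positive infimum on the half-line $H=[(c_0+\varepsilon)T-\ell,\infty)$.

Given $t_1>T$ and $x_1\ge(c_0+\varepsilon)t_1$, put $y=x_1-\sigma t_1$. Since $\sigma\le c_0+\varepsilon$,
$$
y+\sigma t\ge(c_0+\varepsilon)t\ge ct+R\qquad(T\le t\le t_1).
$$
In particular, $\phi_{\sigma,y}(T,\cdot)$ is supported in $H$. As in Section 4, Lemmas 1(a) and 3 give $u\ge\delta\phi_{\sigma,y}$ on $[T,t_1]\times\mathbb R$, with $\delta>0$ independent of $(t_1,x_1)$. Thus $u(t_1,x_1)\ge\delta\min\psi$.

For convergence, apply this bound with $\varepsilon/2$ in place of $\varepsilon$, and use Lemma 1(c) with $\Omega=\{t\ge T',\ x\ge(c_0+\varepsilon/2)t\}$ for large $T'$. ∎

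### Proof of Theorem 3(i)

Suppose that $(u,v)$ is a forced wave. It is bounded, so we may take $M\ge\sup u$. By (2), $v_x\to0$ uniformly as $x-ct\to-\infty$. Choose $Z$ such that $a+\chi c^*|v_x|<0$ on $S=\{x-ct\le Z\}$, and let $g=Me^{c^*(x-ct-Z)}$. Since $c\le-c^*$,
$$
\mathcal Lg=c^*(-c-c^*+\chi v_x)\,g\ge ag\quad\text{on }S.
$$
Also $\mathcal Lu\le au$, so $\mathcal L(u-g)\le a(u-g)$ on $S$.

The function $u-g$ is invariant under $(t,x)\mapsto(t+\omega,x+c\omega)$. It is nonpositive for $x-ct\ge Z$, and it tends to $0$ as $x-ct\to-\infty$. If it were positive somewhere, it would attain a positive maximum inside $S$. At that point we would have $0\le\mathcal L(u-g)\le a(u-g)<0$, which is impossible.

Hence $u\le g$, and so $u(0,x)\le Ce^{c^*x}$. Since $ct\le-c^*t$ for $t\ge0$, Lemma 2 gives $U(t,0)=u(t,ct)\to0$. But $U(\cdot,0)$ is positive and periodic, a contradiction. ∎

### Proof of Theorem 3(ii)

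We find a fixed point of the period map
$$
(Pf)(x)=u(\omega,x+c\omega;f),
$$
where $u(\cdot,\cdot\,;f)$ is the solution with initial datum $f$.

Take $\sigma=\min\{c,0\}$, $\sigma_0=|\sigma|<c^*$ and $Y=R+(c-\sigma)\omega>0$. Then $y+\sigma t\ge ct+R$ whenever $y\ge Y$ and $0\le t\le\omega$.

*Small bumps survive one period.* Define $\tau\in(0,\omega)$ by $\Gamma\tau=k^2(\omega-\tau)/2$, and let
$$
h(t)=-\Gamma t\ \text{ on }[0,\tau],\qquad h(t)=k^2(t-\omega)/2\ \text{ on }[\tau,\omega].
$$
Then $h$ is continuous, $h\le0$, and $h(0)=h(\omega)=0$.

Let $m=\sup\phi_{\sigma,0}$. By Lemma 1(a), there is $\delta\in(0,M/m]$ such that every solution with $0\le u\le M$ satisfies $C_0(u+v)\le k^2/2$ wherever $t\ge\tau$ and $u\le\delta m$. Apply Lemma 3 on $[0,\tau]$ with $\gamma=-\Gamma$, and then on $[\tau,\omega]$ with $\gamma=k^2/2$. For each $y\ge Y$ this gives
$$
u(0,\cdot)\ge\delta\phi_{\sigma,y}(0,\cdot)\quad\Longrightarrow\quad u\ge\delta e^{h}\phi_{\sigma,y}\ \text{ on }[0,\omega]\times\mathbb R. \tag{7}
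$$

*The fixed point.* By Section 2, there is $\Lambda$ such that $|u_x(\omega,\cdot)|\le\Lambda$ for all solutions with $0\le u\le M$. Let $\mathcal C$ be the set of $\Lambda$-Lipschitz functions $f$ such that
$$
\delta\phi_{\sigma,y}(0,\cdot)\le f\le M\quad\text{for all }y\ge Y .
$$
This set contains the constant $M$, is convex, and is compact for locally uniform convergence. We have $c\ge\sigma$ and
$$
\phi_{\sigma,\,y+(c-\sigma)\omega}(\omega,x+c\omega)=\phi_{\sigma,y}(0,x),
$$
so (7) shows that $P\mathcal C\subset\mathcal C$.

To see that $P$ is continuous, note that (4) gives $\|u(t,\cdot\,;f)-f\|_\infty\le C\sqrt t$ for $t\le\omega$, uniformly in $f\in\mathcal C$. Let $f_n\to f$ in $\mathcal C$. By Section 2, the corresponding solutions are precompact for locally uniform convergence on $\{t>0\}$. By the last estimate, every limit is a solution with initial datum $f$. Uniqueness then gives $Pf_n\to Pf$.

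By the Schauder–Tychonoff theorem, $P$ has a fixed point in $\mathcal C$. By uniqueness and the invariance of $a$, the corresponding solution satisfies $u(t+\omega,x+c\omega)=u(t,x)$. It therefore extends to a positive solution $U(t,x-ct)$ for all $t\in\mathbb R$, with $U$ $\omega$-periodic in $t$.

*The limits.* Evaluating (7) at the centres of the bumps, and using periodicity, gives $\inf_\Omega u>0$ for $\Omega=\{t>0,\ x\ge ct+Y\}$. Periodicity also lets us take $t$ as large as we wish. So Lemma 1(b) and (c) give $U(t,-\infty)=0$ and $U(t,+\infty)=p(t)$, uniformly in $t$. The limits of $V=K*U$ follow by dominated convergence. ∎

**Remark.** For growth rates $r(x-ct)$, Shen and Xue [SX2] conjectured that $-c^*$ is the threshold for forced waves whenever $b>\chi\mu$. Theorem 3 proves the nonexistence half, and proves the existence half when $b>2\chi\mu$. For $\chi\mu<b\le2\chi\mu$ and $c>-c^*$, the construction still gives a positive periodic profile that vanishes at $-\infty$ and stays away from zero at $+\infty$. We do not prove that it converges to $p$.
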